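\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sk}{\mathsf k}
\newcommand{\sn}{\mathsf n}
\newcommand{\sT}{\mathsf T}
\newcommand{\sv}{\mathsf v}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\vk}{\varkappa}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
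\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\begin{document}

\title[Symmetry groups of quantum Lax equations]
{The symmetry groups of quantum Lax equations for the sixth Painlev\'e
equation and the Garnier systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Lax equations of Nagoya and Yamada for the sixth Painlev\'e
equation are BPZ equations with four singular points and one degenerate
field of each of the two types. We allow any number $N\ge4$ of singular
points and any numbers of degenerate fields. We determine exactly how the
B\"acklund transformations with a semiclassical limit act on the exponents.
The group is an extension of the automorphism group of the lattice $D_N$ by
zero, one or two copies of that lattice. A copy occurs if and only if there
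are at least $N-3$ fields of the corresponding type. Already in the case of
Nagoya and Yamada, the group is larger than the one they found.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The sixth Painlev\'e equation and the Garnier systems govern the
isomonodromic deformations of a second-order Fuchsian equation with $N=4$
and $N\ge5$ singular points. Their B\"acklund transformations act on the
local exponents $\theta=(\theta_1,\dots,\theta_N)$ through extended affine
Weyl groups \cite{O}, \cite{Su}. For $N=4$ this symmetry survives canonical
quantization \cite{N1}, \cite{N2}.

Nagoya and Yamada \cite{NY} quantized the Lax pair as well. Their system has
two Planck constants $\ep_1,\ep_2$. It is the BPZ system \cite{BPZ} with two
degenerate fields, one at the spectral variable $x$ and one of the dual type
at the Painlev\'e variable $q$. For the sixth equation, their main theorem
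provides sign changes and permutations of the exponents, and two
transformations of Euler type. Up to signs, the last two act as the
reflections in the hyperplanes
\[
\theta_1+\theta_2+\theta_3+\theta_4=\ep_1\pm\ep_2 .
\]
They also observed that more fields of the second type give a Lax pair for
the quantum Garnier system. They did not study its symmetries, nor whether
their list for $N=4$ is complete.

We settle both questions, for the system with $N$ singular points, $m$
fields of the first type and $n$ fields of the second type. Put
\[
\Lambda=\Big\{c\in\Z^N \Bigm| \sum_k c_k\in2\Z\Big\}.
\]
Its group of isometries $\Aut\Lambda$ is $W(F_4)$ for $N=4$ and $W(B_N)$ for
$N\ge5$. We prove in Theorem \ref{thm main} that the B\"acklund
transformations act on the exponents through exactly the group
\[
\Aut\Lambda\ltimes\big(\chi_n\,\ep_1\Lambda\oplus\chi_m\,\ep_2\Lambda\big),
\qquad
\chi_r=\begin{cases}1&(r\ge N-3),\\0&(r<N-3).\end{cases}
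\]
For example, the shift
$(\theta_1,\theta_2)\mapsto(\theta_1+\ep_1,\theta_2-\ep_1)$ is a symmetry of
the system of \cite{NY}. It is not a product of the transformations found
there, which all lie in a subgroup of index four. We also show that every
degenerate field of a given type beyond the first $N-3$ can be split off as
a trivial variable (Theorem \ref{thm Sch}).

The exponents are indeterminates, as in \cite{NY}, and $\ep_1/\ep_2$ is
generic. The upper bound applies to all transformations that have a
semiclassical limit and act linearly on the parameters
(Definition \ref{dfn BT}). We do not treat the confluent equations, which
are also studied in \cite{NY}.

Section 2 defines the systems and states the results. Section 3 obtains the
new transformations from the Knizhnik--Zamolodchikov (KZ) equations. Section
4 proves that there are no others. The appendix contains the facts needed
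about the classical spectral curve.

\begin{re}
Our construction rests on the KZ--BPZ correspondence, which comes from
Sklyanin's separation of variables. It is due to Feigin, Frenkel and
Stoyanovsky \cite{St}; see also \cite{RT}, and \cite{R} for the version with
$N-3$ fields. Insertions of spin $1/2$ were considered in
\cite[Appendix D]{FGT}, and for the second Painlev\'e equation in
\cite{BHS}. The relation of spectral flow to Hecke modifications and to
discrete symmetries of the KZ equations is also known \cite{G}, \cite{GT}.
Thus the shifts for $m=0$, $n=N-3$ are implicit in the literature. We prove
the form of the correspondence that we need for all $m$ and all $n\ge N-3$.

For the classical sixth Painlev\'e equation, a completeness theorem in terms
of the Riemann--Hilbert correspondence is given in \cite{IIS}. Our proof uses
three other known ideas. B\"acklund transformations are translations on a
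Jacobian \cite{Mu}, \cite{KV}; exponents are residues on the spectral curve
\cite{SW}; and a quantized Lagrangian subvariety carries a connection on
half-densities (cf.\ \cite{BGKP}).
\end{re}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symmetry}

\subsection{Quantum Lax equations}

Fix $N\ge4$ and $m,n\ge0$ with $m+n\ge1$, and put $g=N-3$. Let
$\ep_1=\hbar b_1$ and $\ep_2=\hbar b_2$, where $b_1,b_2\in\C^\times$ and
$b_1/b_2$ is transcendental. The singular points are $t_1,\dots,t_{N-1}$ and
$t_N=\infty$. The standard basis of $\C^N$ is $e_1,\dots,e_N$.

We write $z_a$ for any of $x_1,\dots,x_m,q_1,\dots,q_n$, and $w_s$ for any of
the finite points $t_k,x_i,q_j$. Let $\ep_{(a)}=\hbar b_{(a)}$ be $\ep_1$ if
$z_a$ is an $x_i$, and $\ep_2$ if it is a $q_j$. The charge $\gamma_s$ of
$w_s$ is defined by
\[
\gamma(t_k)=\ep_1+\ep_2-\theta_k,\qquad \gamma(x_i)=-\ep_2,\qquad
\gamma(q_j)=-\ep_1 .
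\]
The quantum Lax equations are
\begin{gather}
L_a\psi=0,\qquad
L_a=\ep_{(a)}^2\pa_a^2+\sum_{s\ne a}
\frac{\gamma_s\ep_{(a)}\pa_a+\ep_1\ep_2\pa_s}{z_a-w_s},\label{eq L}\\
\sum_s\pa_s\psi=0,\qquad
\ep_1\ep_2\sum_sw_s\pa_s\psi=
\frac14\Big\{\Big(\ep_1+\ep_2-\sum_s\gamma_s\Big)^2-\theta_N^2\Big\}\psi .
\label{eq Ward}
\end{gather}
We use \eqref{eq Ward} to eliminate the derivatives in $t_{N-2}$ and
$t_{N-1}$, and then set these points equal to $0$ and $1$. The resulting
system, with times $t=(t_1,\dots,t_g)$, is denoted by $\cM_{m,n}(\theta)$.
The Lax pair of the quantum Garnier system is the case $(m,n)=(1,g)$.

The function
\[
\prod_{s<s'}(w_s-w_{s'})^{-\gamma_s\gamma_{s'}/2\ep_1\ep_2}\,\psi
\]
satisfies the BPZ equations \cite{BPZ} in their usual form, with conformal
dimensions $((\ep_1+\ep_2)^2-\theta_k^2)/4\ep_1\ep_2$. We call this the
conformal gauge. In this gauge the system is M\"obius covariant and depends
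only on the squares $\theta_k^2$.

Put $y_a=\ep_{(a)}\pa_a$ and $h_l=\ep_1\ep_2\pa_{t_l}$. In the conformal
gauge, the symbol of $L_a$ at $\hbar=0$ is $y_a^2-Q(z_a)$, where
\[
Q(z)=\sum_{k<N}\Big(\frac{\theta_k^2}{4(z-t_k)^2}-\frac{h_k}{z-t_k}\Big)
=\frac{\theta_N^2}{4z^2}+O(z^{-3}).
\]
The second equality determines $h_{N-2}$ and $h_{N-1}$. The spectral curve
$C:y^2=Q(z)$ has genus $g$ over the field
$\FF=\C(\theta,t,h_1,\dots,h_g)$. Let $P_k^\pm$ be the point over $t_k$ at
which $y\,dz$ has residue $\pm\theta_k/2$. Let $Z$ be the common zero set of
the symbols, taken modulo $\mathfrak S_m\times\mathfrak S_n$. Its function
field is that of the product of symmetric powers $Y=C^{(m)}\times C^{(n)}$
over $\FF$.

\subsection{B\"acklund transformations}

In \cite{NY} the transformations are automorphisms of a skew field of
operators. A skew field has no nonzero proper left ideals, so to speak of
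\emph{all} symmetries we pass to a local ring.

Let $(\cO,\fp)$ be the local ring of rational functions of
$(\theta,t,h,z,y)$ that are invariant under
$\mathfrak S_m\times\mathfrak S_n$ and regular at the generic point of $Z$.
Let $\cA=\cO[[\hbar]]$ with the Moyal product. Equivalently, $\cA$ is
obtained from the symmetric differential operators by inverting those whose
symbol does not vanish on $Z$, and completing in $\hbar$. Let $I\subset\cA$
be the left ideal generated by
\[
\sum_ix_i^rL_{x_i}\quad(0\le r<m),\qquad \sum_jq_j^rL_{q_j}\quad(0\le r<n).
\]
The symbols of these operators form a regular system of parameters of $\cO$.

\begin{dfn}\label{dfn BT}
A \emph{B\"acklund transformation} is a $\C[[\hbar]]$-algebra automorphism
$R$ of $\cA$ such that
\[
R(I)=I,\qquad R(\C(t))=\C(t),\qquad R(\theta)=\sigma\theta+\hbar\lambda
\]
for some $\sigma\in GL_N(\C)$ and $\lambda\in\C^N$. The group of all
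substitutions $\theta\mapsto\sigma\theta+\hbar\lambda$ that arise in this way
is denoted by $\Gamma_{N,m,n}$.
\end{dfn}

Gauge transformations, birational changes of variables and Laplace
transformations extend to the completed rings, provided that their classical
limits identify the generic points at which we localize.

We call two systems \emph{isomorphic} if an isomorphism of their completed
rings fixes $\hbar,\theta,t$ and matches the ideals. It is enough to match
the modules $\cA/I$. Indeed, two generators of such a module differ by a unit
of $\cA$, and we can conjugate by that unit. An isomorphism between systems
with different exponents, combined with the substitution of exponents, is a
B\"acklund transformation.

The conformal gauge shows that $\Gamma_{N,m,n}$ contains the group $W(B_N)$
of signed permutations. Sign changes act only on $\theta$, and permutations
act through M\"obius maps.

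\subsection{$\mathrm{P_{VI}}$ case}

Let $N=4$, $t=t_1$, $\ka=\ep_1-\ep_2$ and $\Delta(z)=z(z-1)(z-t)$. For
$m=n=1$ write $y=\ep_1\pa_x$ and $p=\ep_2\pa_q$. The parameters of \cite{NY}
are $(\al_0,\al_4,\al_3,\al_1)=\theta$ and
$2\al_2=-\ka-\al_0-\al_1-\al_3-\al_4$. Up to a gauge factor depending only on
$t$, the Lax operators of \cite{NY} are
\[
L_{\rm VI}=\Delta(x)L_x-\Delta(q)L_q,\qquad
B_{\rm VI}=\ep_2\Delta(x)L_x-\ep_1\Delta(q)L_q .
\]
So $I$ is generated by $L_{\rm VI}$ and $B_{\rm VI}/\ka$.

\begin{prop}[\cite{N1}, \cite{NY}]\label{prop NY}
If $m,n\le1$, then $\Gamma_{4,m,n}$ contains the reflection
\begin{equation}\label{eq refl}
\theta_k\mapsto\theta_k+
\tfrac12\big(n\ep_1+m\ep_2-\theta_1-\theta_2-\theta_3-\theta_4\big).
\end{equation}
\end{prop}

\begin{proof}
We check that the known transformations satisfy Definition \ref{dfn BT}.

Let $(m,n)=(1,0)$, and in this case take $\al_0=\theta_1-\ep_1$. Up to a
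function of $t$, the operator $\Delta(x)L_x$ equals
$H^x_{\rm VI}(\al)+t(t-1)h_1$, where $H^x_{\rm VI}$ is the quantum
Hamiltonian of \cite{NY}. By \cite[Proposition 2.3]{NY}, the Euler
transformation $x\mapsto x-\al_2y^{-1}$ sends $H^x_{\rm VI}(\al)$ to the
Hamiltonian with the exponents \eqref{eq refl}, plus a function of $t$.
Functions of $t$ are removed by a gauge transformation. The case $(0,1)$ is
symmetric.

Let $(m,n)=(1,1)$. Let $\mathsf R$ send $x$ to $x-\al_2y^{-1}$ and $q$ to
$q-(\al_2+\ka)p^{-1}$. Put $D=yp+\frac{\al_2+\ep_1}{x-q}(y-p)$, and let a
tilde indicate the exponents \eqref{eq refl}. Then \cite[Theorem 2.5]{NY}
gives
\begin{align*}
yp\,\mathsf R\big((x-q)L_{\rm VI}\big)D
&=\big((x-q)yp+(\al_2+\ka-\ep_2)y+(\ep_1-\al_2)p\big)\\
&\qquad\times\Big(D-\frac{(\al_2+\ep_1)(\ep_1+\ep_2)}{(x-q)^2}\Big)
\tilde L_{\rm VI},\\
D^{-1}\mathsf R(B_{\rm VI}+\ka f)D
&=\tilde B_{\rm VI}
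-D^{-1}\frac{2(\al_2+\ep_1)\ep_1\ep_2}{(x-q)^2}\tilde L_{\rm VI},
\end{align*}
where $f$ is a polynomial in $t$ and the parameters. In the first identity,
the symbols of all factors other than the Lax operators are monomials in
$y$, $p$, $x-q$ and $x-q-\al_2(y^{-1}-p^{-1})$. None of these vanishes on
$Z$, so the factors are units. The second identity is divisible by $\ka$.
Hence the two ideals correspond.
\end{proof}

\subsection{General case}

\begin{thm}\label{thm Sch}
Let $n\ge g$, and let $k,l<N$ be distinct.
\begin{enumerate}
\item The systems $\cM_{m,n}(\theta-\ep_1e_k)$ and
$\cM_{m,n}(\theta-\ep_1e_l)$ are isomorphic. The classical limit of the
isomorphism fixes $\FF$ and the points of $C$ over the $x_i$. It moves the
divisor $D\in C^{(n)}$ over the $q_j$ to a divisor linearly equivalent to
$D+P_k^+-P_l^+$.
\item The system $\cM_{m,n+1}(\theta)$ is isomorphic to
$\cM_{m,n}(\theta-\ep_1e_k)$, enlarged by one variable $v$ and the equation
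$\ep_2\pa_v\psi=0$. The classical limit of the isomorphism fixes $\FF$.
\end{enumerate}
The same holds with the roles of $(x,m,\ep_1)$ and $(q,n,\ep_2)$ exchanged.
\end{thm}

The proof, in Section 3, gives these isomorphisms as finite compositions of
explicit changes of variables, gauge and Laplace transformations, and
conjugation by an operator. In particular they come from isomorphisms of skew
fields, like the transformations of \cite{NY}.

Put $\cT=\chi_n\ep_1\Lambda\oplus\chi_m\ep_2\Lambda$. Let
$\theta^0=(n\ep_1+m\ep_2)e_1$ if $N=4$, and $\theta^0=0$ if $N\ge5$.

\begin{thm}\label{thm main}
For all $N\ge4$ and all $m,n\ge0$ with $m+n\ge1$,
\[
\Gamma_{N,m,n}=\big\{\theta\mapsto\theta^0+\sigma(\theta-\theta^0)+\tau
\bigm|\sigma\in\Aut\Lambda,\ \tau\in\cT\big\}.
\]
\end{thm}

\begin{proof}[Proof of the inclusion $\supset$]
Theorem \ref{thm Sch}(1) and its conjugates by signed permutations give all
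translations in $\cT$. This suffices for $N\ge5$.

Let $N=4$, so that $g=1$. Put $m_0=\min(m,1)$ and $n_0=\min(n,1)$. Repeated
use of Theorem \ref{thm Sch}(2) identifies $\cM_{m,n}(\theta)$ with
\[
\cM_{m_0,n_0}\big(\theta-((n-n_0)\ep_1+(m-m_0)\ep_2)e_1\big)
\]
enlarged by trivial variables. Proposition \ref{prop NY} now gives the
reflection \eqref{eq refl} for all $m,n$. This reflection fixes $\theta^0$,
and its linear part generates $W(F_4)$ together with $W(B_4)$. Finally,
signed permutations move $\theta^0$ by elements of $\cT$.
\end{proof}

The opposite inclusion is proved in Section 4.

\begin{cor}
For the Lax pair of the quantum Garnier system with $N\ge5$, the group is
$W(B_N)\ltimes\ep_1\Lambda$. For the sixth Painlev\'e equation it is
$W(F_4)\ltimes(\ep_1\Lambda\oplus\ep_2\Lambda)$, and the transformations of
\cite[Theorem 2.5]{NY} lie in a subgroup of index four.
\end{cor}

\begin{proof}
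Only the last assertion needs an argument. Write an element of
$\Gamma_{4,1,1}$ as $\theta\mapsto\sigma\theta+\ep_1\lambda_1+\ep_2\lambda_2$.
The difference $\lambda_1-\lambda_2$ takes all values in $\Lambda$. The
vectors whose coordinates all have the same parity form a $W(F_4)$-stable
sublattice $\Lambda'\subset\Lambda$ of index four. So the condition
$\lambda_1-\lambda_2\in\Lambda'$ defines a subgroup of index four. For the
transformations of \cite{NY}, the difference is $0$ or $\pm(1,1,1,1)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Derivation of the symmetries from the KZ equations}

In this section we prove Theorem \ref{thm Sch}. The three systems in it will
turn out to be different descriptions of a single KZ system.

\subsection{The KZ system and its slices}

Add to $t_1,\dots,t_{N-1}$ a set $U$ of $n-g$ auxiliary points. Call the
resulting set $T$, so that $|T|=n+2$. For now all points of $T$ are
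variables. In this section the indices $s,s'$ run over $T$ and the $x_i$,
unless stated otherwise. Put $\vk=-\ep_1/\ep_2$, and define spins by
\[
\ep_2(2j_k+1)=\theta_k\quad(1\le k\le N),\qquad
2j_u=-\vk\quad(u\in U),\qquad j_{x_i}=\tfrac12 .
\]

Let $[K,E]=E$, $[K,F]=-F$ and $[E,F]=2K$. To $x_i$ we attach the module
$\C^2$. To $r\in T$ we attach the operators
\[
F_r=\mu_r,\qquad K_r=j_r-\mu_r\xi_r,\qquad E_r=2j_r\xi_r-\mu_r\xi_r^2,
\qquad [\xi_r,\mu_r]=1 .
\]
We may read $\xi_r$ as $\pa_{\mu_r}$, or $\mu_r$ as $-\pa_{\xi_r}$. The
Laplace transformation passes between the two readings. Put
\begin{gather*}
\Omega_{ss'}=2K_sK_{s'}+E_sF_{s'}+F_sE_{s'},\qquad
\nabla_s=\vk\pa_s-\sum_{s'\ne s}\frac{\Omega_{ss'}}{w_s-w_{s'}},\\
\cN_u=\sum_{s\ne u}\frac{\cE_s}{w_u-w_s},\qquad
\cE_s=E_s-2\xi_uK_s-\xi_u^2F_s\qquad(u\in U).
\end{gather*}
The $\nabla_s$ commute with each other and with $K=\sum K_s$ and
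$E=\sum E_s$. Let $\cV$ be the module generated by the $2^m$ components of a
vector $\Phi$, subject to
\begin{equation}\label{eq KZ}
\nabla_s\Phi=0,\qquad K\Phi=j_N\Phi,\qquad E\Phi=0,\qquad \cN_u\Phi=0 .
\end{equation}
If $F_r,K_r,E_r$ $(r\in T)$ are multiplied by $\ep_2$, the relations below
become polynomial in $\hbar$. All modules are understood in this form, though
we do not display the factor.

\begin{lem}\label{lem N}
Let $x$ be one of the $x_i$, and put $c_x=2(K_x+\xi_uF_x)$. Then
\[
[K,\cN_u]=\cN_u,\qquad [E,\cN_u]=2\xi_u\cN_u,\qquad
[\nabla_x,\cN_u]=\frac{c_x}{w_u-x}\,\cN_u .
\]
\end{lem}

\begin{proof}
The commutators of $F_s+F_u$, $K_s+K_u$ and $E_s+E_u$ with $\cE_s$ are $0$,
$\cE_s$ and $2\xi_u\cE_s$. This gives the first two formulas. It also gives
$[\Omega_{xs}+\Omega_{xu},\cE_s]=c_x\cE_s$ for $s\ne x,u$. Next,
\begin{equation}\label{eq Omega}
\Omega_{us}=\mu_u\cE_s+2j_u(K_s+\xi_uF_s),
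\end{equation}
whence $[\Omega_{xu},\cE_x]=(c_x+2j_u)\cE_x$. Using
$[\Omega_{xs},\cE_x+\cE_s]=0$, we obtain
\[
[\nabla_x,\cN_u]=\frac{(\vk+2j_u)\cE_x}{(w_u-x)^2}+\frac{c_x}{w_u-x}\,\cN_u .
\]
The first term vanishes by the choice of $j_u$.
\end{proof}

Put $\eta_r=1/\xi_r$ and
$\tilde\Phi=\prod_{r\in T}\xi_r^{2j_r+2}\,\Phi$. On $\tilde\Phi$ the
generators act by
\[
E_r=-\pa_{\eta_r},\qquad K_r=-\eta_r\pa_{\eta_r}-j_r-1,\qquad
F_r=\eta_r^2\pa_{\eta_r}+(2j_r+2)\eta_r .
\]
For any $k<N$, the equation $E\Phi=0$ therefore says that
\begin{equation}\label{eq slice}
\tilde\Phi\big((\eta_r)_r\big)=\exp\Big(\eta_k\sum_iE_{x_i}\Big)\,
\tilde\Phi\big((\eta_r-\eta_k)_r\big).
\end{equation}
Let $\cV_k$ be the system induced on the slice $\eta_k=0$, written again in
the variables $\xi_r,\mu_r$ $(r\ne k)$ and in the original gauge for these
variables. On the slice, $F_k$ acts as $0$, $K_k$ as $-j_k-1$, and $E_k$ as
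$-\sum_{s\ne k}E_s$. So the coefficients of $\cV_k$ are polynomial in
$\xi_r,\mu_r$. By Lemma \ref{lem N}, the operator $\xi_u^{-2}\cN_u$ commutes
with $E$. Thus all of \eqref{eq KZ} is equivalent to its restriction to the
slice.

Let $\pi$ denote taking the coefficient of the highest weight vector of
$(\C^2)^{\otimes m}$, after restriction to the slice in the case of $\cV_k$.
Put $\phi=\pi\Phi$. The equation $K\Phi=j_N\Phi$ makes $\phi$ homogeneous in
$\mu$, say of degree $d$. Let $\cV^0$ and $\cV_k^0$ be the eigenspaces of the
Euler operator that contain $\phi$. They are modules over the degree zero
part of the Weyl algebra, modulo the Euler relation. This ring acts as
twisted differential operators in the ratios of the $\mu_r$, and equally in
the ratios of the $\xi_r$.

Formula \eqref{eq slice} is homogeneous. On the set where the $\xi_r$ are
nonzero and distinct, it gives isomorphisms
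\begin{equation}\label{eq iso}
\cV_k^0\simeq\cV_l^0,\qquad
\cV^0\simeq\cV_k^0\boxtimes\{\pa_v\psi=0\},\qquad
v=\frac{\eta_k}{\eta_l-\eta_k}.
\end{equation}

\subsection{Separation of variables}

We treat $\cV$ and $\cV_k$ together. Call a point \emph{active} if its
variable $\mu_r$ is present. The \emph{passive} points are the $x_i$, and
$t_k$ in the case of $\cV_k$. In that case we rename $-j_k-1$ as $j_k$, which
does not change $j_k(j_k+1)$. Then $\pi F_s=0$ and $\pi K_s=j_s\pi$ at every
passive point.

Define $\rho$ and the $q_j$ by
\[
\beta(z)=\sum_{r\ {\rm active}}\frac{\mu_r}{z-w_r}
=\rho\,\frac{\prod_j(z-q_j)}{\prod_{r\ {\rm active}}(z-w_r)} .
\]
There are $n+1$ zeros $q_j$ for $\cV$, and $n$ for $\cV_k$. We work on the
open set where $\rho\ne0$ and all the $q_j,w_s$ are distinct. Put
\[
\phi=\rho^dG\,\psi,\qquad G=\prod_{s<s'}(w_s-w_{s'})^{2j_sj_{s'}/\vk}.
\]

\begin{prop}\label{prop SoV}
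On this open set, after eliminating the derivatives in $t_{N-2}$, $t_{N-1}$
and the $w_u$, the element $\psi$ defines isomorphisms
\[
\cV^0\simeq\cM_{m,n+1}(\theta),\qquad
\cV_k^0\simeq\cM_{m,n}(\theta-\ep_1e_k).
\]
The second one includes the sign change of the $k$-th exponent.
\end{prop}

\begin{proof}
At first we drop the relations $\cN_u\Phi=0$, and in the case of $\cV$ also
$E\Phi=0$. We show that $\psi$ satisfies \eqref{eq L} with singular set $T$
and charges
\begin{equation}\label{eq charge}
\gamma_s=\ep_1-2\ep_2j_s\quad(s\text{ active}),\qquad
\gamma_s=-2\ep_2j_s\quad(s\text{ passive}).
\end{equation}
These values give $\gamma(x_i)=-\ep_2$ and $\gamma_u=0$. They give the
exponent $\theta_r$ at an active $t_r$, and $\ep_1-\theta_k$ at the passive
$t_k$.

Write $K(z)=\sum K_s/(z-w_s)$, and similarly $E(z)$ and $F(z)$. Then
\begin{multline}\label{eq Sug}
K(z)^2-K'(z)+F(z)E(z)\\
=\sum_s\Big(\frac{j_s(j_s+1)}{(z-w_s)^2}
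+\frac1{z-w_s}\sum_{s'\ne s}\frac{\Omega_{ss'}}{w_s-w_{s'}}\Big).
\end{multline}
We have $\pi F(z)=\beta(z)\pi$ and $\pi K(z)=\sk(z)\pi$, where
\[
\sk=a-\sn,\qquad a(z)=\sum_s\frac{j_s}{z-w_s},\qquad
\sn(z)=\sum_{r\ {\rm active}}\frac{\mu_r\pa_{\mu_r}}{z-w_r}.
\]
Hence
\begin{gather}
\sT(z)\phi=(\sk(z)^2-\sk'(z))\phi+\beta(z)\,\pi E(z)\Phi,\label{eq T}\\
\sT(z)=\sum_s\Big(\frac{j_s(j_s+1)}{(z-w_s)^2}+\frac{\vk\pa_s}{z-w_s}\Big).
\notag
\end{gather}
Here the derivatives are taken at fixed $\mu$. Note that
$G^{-1}\sT(z)G=\sum_s\vk(z-w_s)^{-1}\pa_s+a^2-a'$.

To change variables, put $V(z)=\sum_{r\ {\rm active}}(z-w_r)^{-1}\pa_r$.
Then
\begin{equation}\label{eq vf}
\sn(z)\beta(\zeta)=\frac{\beta(\zeta)-\beta(z)}{z-\zeta},\qquad
V(z)\beta(\zeta)=-\pa_\zeta\frac{\beta(\zeta)-\beta(z)}{z-\zeta}.
\end{equation}

\emph{The equations at $q_j$.}
By \eqref{eq vf}, $\sn(q_j)=\pa_{q_j}$. Moreover, $V(q_j)$ kills $\rho$, and
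\[
V(q_j)q_i=\frac1{q_j-q_i}\quad(i\ne j),\qquad
V(q_j)q_j=\sum_{r\ {\rm active}}\frac1{q_j-w_r}-\sum_{i\ne j}\frac1{q_j-q_i}.
\]
Substitute $z=q_j$ in \eqref{eq T}, with the functions of $z$ written on the
left. The last term vanishes, and $\sk^2-\sk'$ becomes
$(\pa_{q_j}-a(q_j))^2$. After conjugation by $G$ the terms $a^2-a'$ cancel.
Multiplying by $\ep_2^2$, we get $L_{q_j}\psi=0$ with the charges
\eqref{eq charge}.

\emph{The equations at $x=x_i$.}
In this paragraph the term $s=x$ is omitted from $\sk$, $a$, $\sT$ and
$E(z)$, and all functions of $z$ are evaluated at $x$. Put
$\phi^+=\pi E_x\Phi$ and $\phi^-=\pi E(x)\Phi$. The equation
$\nabla_x\Phi=0$ gives
\[
\vk\pa_x\phi=\sk\phi+\beta\phi^+,\qquad
\vk\pa_x\phi^+=-\sk\phi^++\phi^- .
\]
Since $[\sk,\beta]=\beta'$, it follows that
\[
\vk^2\pa_x^2\phi=(\sk^2+\vk\sk')\phi+(\vk+1)\beta'\phi^++\beta\phi^- .
\]
Now use \eqref{eq Sug} for the points other than $x$, together with
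\[
\pi\sum_{s\ne x}\frac{\Omega_{xs}}{(x-w_s)^2}\Phi=-\sk'\phi-\beta'\phi^+ .
\]
This gives $\sT\phi=\sk^2\phi+\beta'\phi^++\beta\phi^-$. Therefore
\begin{equation}\label{eq x}
\vk^2\pa_x^2\phi=
\Big(\sT+\vk\sk'+\vk\frac{\beta'}{\beta}(\vk\pa_x-\sk)\Big)\phi .
\end{equation}
By \eqref{eq vf}, the vector field $V-\sn'+(\beta'/\beta)\sn$ sends
$\beta(\zeta)$ to
\[
\frac1{x-\zeta}\Big(\frac{\beta'(x)}{\beta(x)}\beta(\zeta)-\beta'(\zeta)\Big).
\]
So it kills $\rho$ and sends $q_j$ to $1/(x-q_j)$. Conjugation by $G$
replaces $\vk\pa_x$ by $\vk\pa_x+a$, and replaces the part of $\sT$ without
derivatives by $a^2$. Thus \eqref{eq x} becomes
\[
\Big(\vk^2\pa_x^2+\vk\Big(2a-\vk\frac{\beta'}\beta\Big)\pa_x
-\vk\sum_{s\ne x}\frac{\pa_s}{x-w_s}\Big)\psi=0,
\]
where $w_s$ now also runs over the $q_j$. Multiplied by $\ep_2^2$, this is
$L_x\psi=0$.

\emph{The remaining equations.}
Translating or scaling the $w_s$ at fixed $\mu$ acts in the same way on the
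$q_j$, and fixes $\rho$. So the coefficient of $z^{-1}$ in \eqref{eq T} gives
the first equation of \eqref{eq Ward}. The coefficient of $z^{-2}$ is
\[
\sum_s\big(j_s(j_s+1)+\vk w_s\pa_s\big)\phi=j_N(j_N+1)\phi+\rho\,\pi E\Phi .
\]
The total charge, including the $q_j$, is $\ep_1-2\ep_2\sum j_s$. Hence the
second equation of \eqref{eq Ward} is equivalent to $\pi E\Phi=0$.

For $u\in U$, the derivative in $w_u$ at fixed $q,\rho$ is
\[
\pa_u+\sum_{r\ne u\ {\rm active}}
\frac{\mu_r(\pa_{\mu_u}-\pa_{\mu_r})}{w_u-w_r}.
\]
By \eqref{eq Omega} and $2j_u=-\vk$, we obtain
$\vk\rho^dG\,\pa_u\psi=\mu_u\,\pi\cN_u\Phi$.

\emph{Bijectivity.}
For $A\subset\{1,\dots,m\}$ put $\phi_A=\pi\prod_{i\in A}E_{x_i}\Phi$. These
are the $2^m$ components of $\Phi$. For $i\notin A$, the equation
$\nabla_{x_i}\Phi=0$ reads
\begin{equation}\label{eq tri}
\vk\pa_{x_i}\phi_A=\beta(x_i)\phi_{A\cup\{i\}}
+(\text{terms in }\phi_{A'}\text{ with }|A'|=|A|).
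\end{equation}
So $\phi$ generates the KZ module.

Let $\mathcal D_q$ be the ring of differential operators in the $q_j$ alone,
with coefficients depending on all the variables. Without the dropped
relations, the KZ module is free of rank $2^m$ over $\mathcal D_q$, because
the KZ equations are compatible.

On the other side, take the equations at the $q_j$ and \eqref{eq Ward},
omitting the second equation of \eqref{eq Ward} in the case of $\cV$. These
are $n+2$ equations. They can be solved for the $n+2$ derivatives
$\pa_r\psi$ $(r\in T)$, since their matrix is of Cauchy type. The equations
at the $x_i$ then reduce all higher derivatives in each $x_i$. So this BPZ
module is generated over $\mathcal D_q$ by $2^m$ elements. Its surjection
onto a free module of rank $2^m$ is bijective, as $\mathcal D_q$ is
noetherian.

Finally, restore the dropped relations. The vector $E\Phi$ satisfies the KZ
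equations. By Lemma \ref{lem N}, $\cN_u\Phi$ satisfies those in the $x_i$, up
to terms in $K_{x_i}$ and $F_{x_i}$. So \eqref{eq tri} holds for both
vectors. Hence $\pi E\Phi=0$ implies $E\Phi=0$, and $\pi\cN_u\Phi=0$ implies
$\cN_u\Phi=0$. The dropped relations thus correspond exactly to the second
equation of \eqref{eq Ward} and to $\pa_u\psi=0$. As $\gamma_u=0$, imposing
$\pa_u\psi=0$ removes the auxiliary points from \eqref{eq L} and
\eqref{eq Ward}.
\end{proof}

\subsection{Proof of Theorem \ref{thm Sch}}

Combine \eqref{eq iso} with Proposition \ref{prop SoV}. All the maps are
$\mathfrak S_m$-equivariant and fix the points of $T$. So we may set
$t_{N-2}=0$ and $t_{N-1}=1$, and give the auxiliary points distinct complex
values other than $0,1$. It remains to compute the classical limit, and to
check that the generic point of $Z$ lies in each open set that was used.

Let $\bar E,\bar K,\bar F$ be the symbols of $\ep_2E(z)$, $\ep_2K(z)$,
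$\ep_2F(z)$. By \eqref{eq Sug}, on the support of the module we have
$\bar K^2+\bar E\bar F=Q$. There is no pole at $w_u$, because
$\ep_2j_u=O(\hbar)$ and $\pa_u\psi=0$. To leading order, $G$ agrees with the
factor of the conformal gauge in its dependence on $t$ and $x$. Also, our
changes of variables do not involve $x$. Hence the classical maps fix $\FF$
and the points over the $x_i$.

Consider the rational function
\[
\xi=\frac{y-\bar K(z)}{\bar F(z)}
\]
on $C$. It is a root of $\bar E-2\xi\bar K-\xi^2\bar F$. It takes the value
$\xi_r$ at $P_r^+$ for active $t_r$, and the value $\xi_u$ at both points
over $w_u$. It vanishes at a point over $\infty$.

Let $D$ be the divisor of the points $(z_a,y_a)$ over the $q_j$. Since
$\sn(q_j)=\pa_{q_j}$, the value $-\bar K(q_j)$ is the momentum of $q_j$ in
the conformal gauge. So the polar divisor of $\xi$ is $D$ for $\cV$, and
$D+P_k^+$ for $\cV_k$. Passing to the slice $l$ replaces $1/\xi$ by
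$1/\xi-1/\xi_l$. The new polar divisor $D'+P_l^+$ is therefore the fibre of
$\xi$ through $P_l^+$.

Let $C_U$ be the nodal curve obtained from $C$ by identifying the two points
over each $w_u$. Its arithmetic genus is $n$, so
$C^{(n)}\dashrightarrow\Pic^n(C_U)$ is birational. The function $\xi$
descends to $C_U$. On $C_U$ we thus have
\[
D'\sim D+P_k^+-P_l^+\quad\text{(starting from $\cV_k$)},\qquad
D'\sim D-P_l^+\quad\text{(starting from $\cV$)}.
\]
If $D$ is generic, then in both cases $D'$ is a generic point of $C^{(n)}$.
The same argument applies to the fibre of $\xi$ through any $P_r^+$, and to
its zero divisor. The values $\xi_u$ are distinct as well, since the fibre
through a node is otherwise generic by the same argument on the curve with
that node normalized. So the $\xi_r$ are nonzero and distinct. The new
$\bar F$ vanishes exactly at the $n$ generic points below $D'$.

Thus the generic point lies in all the required open sets. It is sent to the
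generic point of the target, which is irreducible of the same dimension. The
isomorphisms therefore extend to the completed rings and have the stated
classical limits. The last assertion of the theorem follows from the symmetry
of \eqref{eq L} and \eqref{eq Ward}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completeness}

We now prove the inclusion $\subset$ in Theorem \ref{thm main}, working in
the conformal gauge. We use the notation of Appendix A. In particular, $J$ is
the Jacobian of $C$, and $J(\FF)=\Lambda$.

\subsection{One-forms attached to derivations}

Let $X$ be the phase space of the $(z_a,y_a)$ modulo
$\mathfrak S_m\times\mathfrak S_n$, with $\{y_a,z_a\}=b_{(a)}$. In $\cA$ we
have
\begin{gather*}
f*f'=ff'+\tfrac\hbar2\{f,f'\}+O(\hbar^2),\\
[h_l,f]=\ep_1\ep_2\pa_{t_l}f,\qquad [f,t_l]=\ep_1\ep_2\pa_{h_l}f .
\end{gather*}
If $f$ and $f'$ do not involve $h$, then $[f,f']=\hbar\{f,f'\}+O(\hbar^3)$.

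The variety $Y$ is Lagrangian in $X$ over $\FF$. So the map
$f\mapsto\sv_f=\{f,\cdot\}|_Y$ identifies $\fp/\fp^2$ with the rational
vector fields on $Y$. Each derivation $\delta$ of $\cO$ thus defines a
rational one-form $\langle\delta\rangle$ on $Y$ by
\[
\langle\delta\rangle(\sv_f)=\delta f|_Z\qquad(f\in\fp).
\]
This construction commutes with Poisson automorphisms of $\cO$. Write
$\pa_\lambda=\sum\lambda_k\pa_{\theta_k}$. For
$\delta=\pa_{h_l},\pa_{t_l},\pa_\lambda$, taking $f=y_a^2-Q(z_a)$ gives
\begin{equation}\label{eq forms}
\langle\delta\rangle=-\sum_a\frac1{b_{(a)}}\,\delta\sqrt{Q(z_a)}\;dz_a .
\end{equation}
In particular, $\langle\pa_{h_l}\rangle$ is holomorphic. If $\delta$ is a
symplectic vector field on $X$, then $\langle\delta\rangle$ is the
restriction of a closed rational form on $X$.

The residue divisor of a closed rational one-form $\zeta$ on $Y$ is
homologically trivial. It therefore defines a class
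\[
[\zeta]\in\Pic^0(Y_{\bar\FF})\otimes_\Z\bar\FF ,
\]
compatible with birational maps. This class vanishes for holomorphic forms
and for the forms $df$ and $d\log f$. It also vanishes for restrictions of
closed rational forms on $X$. Indeed, on the affine space covering $X$, such
a form is $df+\sum c_i\,d\log f_i$, with no new poles.

Let $e\in\{1,2\}$ be the number of nonzero integers among $m,n$. The Albanese
and Picard varieties of $Y$ are both $J^e$. Let $\mathbf b$ be the vector
with entries $1/b_1$ (if $m>0$) and $1/b_2$ (if $n>0$). The form
$\pa_{\theta_k}(y\,dz)$ on $C$ has only simple poles, at $P_k^\pm$, with
residues $\pm\frac12$. So \eqref{eq forms} and Lemma \ref{lem curve} give
\begin{equation}\label{eq class}
\langle\pa_{h_l}\rangle=-\mathbf b\otimes\omega_l,\qquad
[\langle\pa_\lambda\rangle]=-\mathbf b\otimes\lambda .
\end{equation}

\subsection{End of the proof of Theorem \ref{thm main}}

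Let $R$ be a B\"acklund transformation, with
$R(\theta)=\sigma\theta+\hbar\lambda$. Let $R_0$ be its reduction modulo
$\hbar$, which is a Poisson automorphism of $\cO$. We shall compose $R$ with
transformations already constructed until it fixes $\theta$.

\medskip
\emph{Step 1. The Jacobian.}
The centralizer of $\C(t)$ consists of the elements free of $h$, and $R$
preserves it. Also $[R(h_l),t_k]\in\ep_1\ep_2\C(t)$. So $R(h_l)$ is a
$\C(t)$-linear combination of the $h_k$, plus an element free of $h$. The
symbol of the latter is Poisson central, because $h_l$ is central modulo
$\hbar^2$. Hence
\[
R_0h\in GL_g(\C(t))\,h+\C(\theta,t)^g .
\]
In particular, $R_0$ preserves $\FF$.

Let $C',J',Y',\Pi'$ be obtained by applying $R_0$ to the coefficients. Then
$R_0$ is a birational map $Y\dashrightarrow Y'$ over $\FF$, and it induces an
isomorphism $J^e\to J'^e$. Since $\End J=\Z$, this isomorphism has the form
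$M\otimes\iota$, with $M\in GL_e(\Z)$ and $\iota:J\simeq J'$.

Conjugation by $R_0$ preserves the $\C(t)$-span of the $\pa_{h_l}$. By
\eqref{eq class}, $\mathbf b$ is then an eigenvector of $M$. As $b_1/b_2$ is
transcendental, $M=\pm1$, and we absorb the sign in $\iota$. Thus $\iota$
matches the $\C(t)$-spans of the forms $\omega_l$ on $C$ and $C'$. If $R$
fixes $t$, it matches the forms $\omega_l$ themselves.

\medskip
\emph{Step 2. Reduction to the case where $R_0$ is the identity on $\FF$.}
Suppose first that $g\ge2$. As $\End J=\Z$, the principal polarization is
unique. By Torelli's theorem, $\iota$ is induced by an isomorphism
$C\simeq C'$.

This isomorphism matches the $\C(t)$-spans of the forms $z^i\,dz/\tilde y$
$(0\le i<g)$. So it covers a M\"obius map with coefficients in $\C(t)$. This
map carries the binary form $\Pi$ to $\Pi'$, up to a factor in $\C(t)$. It
therefore matches the linear systems spanned by the derivatives of $\Pi$ and
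$\Pi'$ in $h$. Their base points are the singular points. Hence, after
composing with a permutation, we may assume that $R$ fixes $t$.

Now each $\omega_l$ is preserved, so $z$ and $\tilde y$ are preserved, and
$\Pi'=\Pi$. Thus $R_0h=h$, and $\sigma$ is a product of sign changes. We
remove these as well.

Suppose next that $g=1$. For $\nu\in\C^4$, the derivation
$R_0\pa_\nu R_0^{-1}-\pa_{\sigma^{-1}\nu}$ is the sum of a symplectic vector
field on $X$ and an $\FF$-multiple of $\pa_{h_1}$. So $R_0$ sends the class
$[\langle\pa_\nu\rangle]$ to $[\langle\pa_{\sigma^{-1}\nu}\rangle]$. By
\eqref{eq class}, the automorphism of $J(\FF)=\Lambda$ induced by $R_0$ is
$\sigma^{-1}$.

This automorphism preserves the N\'eron--Tate height over
$\C(\theta,t)(h_1)$, which is positive definite since $J$ is not isotrivial.
All this applies in particular to the signed permutations, so the height is
a multiple of the standard form. Hence $\sigma\in\Aut\Lambda$, and we may
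assume that $\sigma=1$.

Then $\iota$ preserves the classes $P_k^+-P_l^+$. As $h_1\to\infty$, the
curve $C$ specializes to $\tilde y^2=z(z-1)(z-t)$, and $P_k^\pm$ specialize
to the branch point $t_k$. So the limit curves for $t$ and $R(t)$ are
isomorphic with their labelled $2$-torsion points. This forces $R(t)=t$. Now
$R_0h_1-h_1\in\C(\theta,t)$ is a period of the $j$-invariant, which is a
nonconstant rational function of $h_1$. Hence $R_0h_1=h_1$.

\medskip
\emph{Step 3. Reduction to a trivial action on the Albanese variety.}
Now $\sigma=1$, $R_0$ is the identity on $\FF$, and $\iota=1$. So $R_0$ acts
on $\Pic^m(C)\times\Pic^n(C)$ as a translation by some
$(s_1,s_2)\in J(\FF)^2$. A factor with $m=0$ or $n=0$ is omitted.

If $0<n<g$, then $s_2$ stabilizes the image of $C^{(n)}$, which is a proper
subvariety of $\Pic^n(C)$. The stabilizer is finite because $J$ is simple.
Since $J(\FF)$ is torsion free, $s_2=0$.

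If $n\ge g$, then Theorem \ref{thm Sch}(1) and its conjugates by signed
permutations realize all the translations $(0,P_k^\pm-P_l^\pm)$. These
classes generate $J(\FF)$, so we can arrange that $s_2=0$.

The same applies to $s_1$. It remains to show that $s_1=s_2=0$ implies
$\lambda=0$.

\medskip
\emph{Step 4. The first quantum correction.}
Conjugate $R$ by the isomorphisms of Theorem \ref{thm Sch}(2). This does not
change $\lambda$. The system becomes one with $m_0=\min(m,g)$ and
$n_0=\min(n,g)$ fields, enlarged by $r$ trivial variables. Subsection 4.1
applies to it, with
\[
Y=Y_0\times(\mathbb P^1)^r,\qquad Y_0=C^{(m_0)}\times C^{(n_0)} .
\]
The variety $Y_0$ is birational to its Albanese image. Therefore $R_0$ fixes
every rational function and every rational form pulled back from $Y_0$.

Write $Rf=R_0f+\hbar\,\delta(R_0f)+O(\hbar^2)$ for $f\in\cO$. Since $R$
preserves products modulo $\hbar^2$, the map $\delta$ is a derivation. Since
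$R$ preserves commutators modulo $\hbar^3$, it is a Poisson derivation on the
functions free of $h$. Thus
\begin{equation}\label{eq delta}
\delta=\pa_\lambda+\sum_lG_l\,\pa_{h_l}+\delta',
\end{equation}
where $G_l=\delta h_l$ is free of $h$, and $\delta'$ is a symplectic vector
field on $X$.

Applying $R$ to $[h_l,f]=\ep_1\ep_2\pa_{t_l}f$, for $f$ free of $h$, gives
\[
R_0\pa_{t_l}R_0^{-1}=\pa_{t_l}+(b_1b_2)^{-1}\{G_l,\cdot\}.
\]
So $R_0\langle\pa_{t_l}\rangle=\langle\pa_{t_l}\rangle-(b_1b_2)^{-1}dG_l|_Y$.
The form $\langle\pa_{t_l}\rangle$ comes from $Y_0$, so it is fixed by $R_0$.
Hence $G_l|_Y$ is a constant in $\FF$. By \eqref{eq delta}, the form
$\langle\delta\rangle$ is closed, and
\begin{equation}\label{eq last}
[\langle\delta\rangle]=[\langle\pa_\lambda\rangle]=-\mathbf b\otimes\lambda .
\end{equation}

We now compute this class in a second way. For $f\in\fp$, choose an element
$f+\hbar f_1+\cdots$ of $I$, and put $\sub f=f_1|_Z$. This is well defined.
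Indeed, the symbols of the generators of $I$ form a regular sequence, so any
relation among them has its coefficients in $\fp$; and
$\{\fp,\fp\}\subset\fp$. For $f'\in\cO$ we have
\[
\sub(f'f)=f'\sub f-\tfrac12\sv_f(f').
\]
Choose a rational volume form $\mathrm{vol}$ on $Y$ that is the product of
one on $Y_0$ and $dv_1\cdots dv_r$. Then
\[
\varpi(\sv_f)=\sub f+\tfrac12\operatorname{div}_{\mathrm{vol}}\sv_f
\]
is $\cO$-linear in $f$, so it defines a one-form $\varpi$ on $Y$. The ideal
$I$ is generated by the momenta of the trivial variables and by operators not
involving those variables. So $\varpi$ is pulled back from $Y_0$, and
$R_0\varpi=\varpi$.

The condition $R(I)=I$ gives $\sub(R_0f)=R_0\sub f+\delta(R_0f)|_Z$. In other
words,
\[
0=\varpi-R_0\varpi
=\langle\delta\rangle-\tfrac12\,d\log\frac{R_0\mathrm{vol}}{\mathrm{vol}} .
\]
Hence $[\langle\delta\rangle]=0$, and \eqref{eq last} yields $\lambda=0$.
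This completes the proof of Theorem \ref{thm main}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{The classical spectral curve}

Put $\Delta(z)=\prod_{k<N}(z-t_k)$, $\Pi=\Delta^2Q$ and $\tilde y=\Delta y$,
so that $C$ is the curve $\tilde y^2=\Pi(z)$. The polynomial $\Pi$ has degree
$2g+2$. For fixed $t$, its coefficients are an invertible linear function of
$(\theta_1^2,\dots,\theta_N^2,h_1,\dots,h_g)$. So $\Pi$ is a generic
polynomial.

We have $\pa_{h_l}\Pi=\Delta f_l$, where $f_1,\dots,f_g\in\C(t)[z]$ form a
basis of the polynomials of degree less than $g$. The forms
\[
\omega_l=\pa_{h_l}(y)\,dz=\frac{f_l\,dz}{2\tilde y}
\]
are a basis of the holomorphic differentials on $C$. Let $J$ be the Jacobian
of $C$, and let $H$ be the class of a fibre of $z$.

\begin{lem}\label{lem curve}
We have $\End_{\bar\FF}J=\Z$. The map
\[
\Lambda\to J(\FF),\qquad
c\mapsto\sum_kc_kP_k^+-\frac12\Big(\sum_kc_k\Big)H
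\]
is an isomorphism. If $g=1$, then the $j$-invariant is a nonconstant function
of $h_1$.
\end{lem}

\begin{proof}
Zarhin's theorem \cite{Za} states that, in characteristic zero, the Jacobian
of $\tilde y^2=f(z)$ has endomorphism ring $\Z$ if $\deg f\ge5$ and the
Galois group of $f$ is the full symmetric group. For $g\ge2$ it applies to
$\Pi$ over the field generated by its coefficients.

For $g=1$, the invariant $j$ is transcendental, so again $\End J=\Z$. If $j$
did not depend on $h_1$, it would equal its value at $h_1=\infty$. That value
depends only on $t$, which is impossible for generic $\Pi$.

Consider the variety $\tilde y^2=\Pi$ in the variables $(z,\tilde y,h)$ over
$\C(\theta,t)$. Where $\Delta(z)\ne0$, this equation can be solved for one
linear combination of the $h_l$. So this part of the variety is open in an
affine space, and its Picard group is trivial. Passing to the generic fibre,
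we see that $\Pic(C)$ is generated by the $P_k^\pm$. Since $P_k^-\sim H-P_k^+$
and $C$ has a rational point, the map is surjective.

Suppose that $c$ lies in its kernel. Apply $\theta_k\mapsto-\theta_k$ and
subtract, to get $c_k(P_k^+-P_k^-)\sim0$. The class $P_k^+-P_k^-$ is nonzero,
but it specializes to zero on the smooth curve $\theta_k=0$. Specialization
is injective on torsion in characteristic zero, so this class has infinite
order. Hence $c_k=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BHS}
S.~Banerjee, B.~Haghighat and J.~Sun,
Quantum Langlands correspondence for Painlev\'e II, [arXiv:2611.13639].

\bibitem{BGKP}
V.~Baranovsky, V.~Ginzburg, D.~Kaledin and J.~Pecharich,
Quantization of line bundles on Lagrangian subvarieties,
{\em Selecta Math.} {\bf 22} (2016), 1--25.

\bibitem{BPZ}
A.~A.~Belavin, A.~M.~Polyakov and A.~B.~Zamolodchikov,
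Infinite conformal symmetry in two-dimensional quantum field theory,
{\em Nucl. Phys.} {\bf B241} (1984), 333--380.

\bibitem{FGT}
E.~Frenkel, S.~Gukov and J.~Teschner,
Surface operators and separation of variables, [arXiv:1506.07508].

\bibitem{GT}
D.~Gaiotto and J.~Teschner,
Quantum analytic Langlands correspondence, [arXiv:2402.00494].

\bibitem{G}
G.~Giribet,
Note on $\Z_2$ symmetries of the Knizhnik--Zamolodchikov equation,
{\em J. Math. Phys.} {\bf 48} (2007).

\bibitem{IIS}
M.~Inaba, K.~Iwasaki and M.-H.~Saito,
B\"acklund transformations of the sixth Painlev\'e equation in terms of
Riemann--Hilbert correspondence,
{\em Int. Math. Res. Not.} (2004), 1--30, [arXiv:math/0309341].

\bibitem{KV}
V.~Kuznetsov and P.~Vanhaecke,
B\"acklund transformations for finite-dimensional integrable systems:
a geometric approach, {\em J. Geom. Phys.} {\bf 44} (2002), 1--40.

\bibitem{Mu}
D.~Mumford, {\em Tata Lectures on Theta II}, Birkh\"auser, 1984.

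\bibitem{N1}
H.~Nagoya, A quantization of the sixth Painlev\'e equation,
{\em Adv. Stud. Pure Math.} {\bf 55} (2009), 291--298.

\bibitem{N2}
H.~Nagoya, Realizations of affine Weyl group symmetries on the quantum
Painlev\'e equations by fractional calculus,
{\em Lett. Math. Phys.} {\bf 102} (2012), 297--321.

\bibitem{NY}
H.~Nagoya and Y.~Yamada,
Symmetries of quantum Lax equations for the Painlev\'e equations,
{\em Ann. Henri Poincar\'e} {\bf 15} (2014), 313--344, [arXiv:1206.5963].

\bibitem{O}
K.~Okamoto, Studies on the Painlev\'e equations, I,
{\em Ann. Mat. Pura Appl.} {\bf 146} (1987), 337--381.

\bibitem{R}
S.~Ribault, Knizhnik--Zamolodchikov equations and spectral flow in $AdS_3$
string theory, [arXiv:hep-th/0507114].

\bibitem{RT}
S.~Ribault and J.~Teschner,
$H_3^+$-WZNW correlators from Liouville theory,
{\em JHEP} {\bf 06} (2005), 014.

\bibitem{SW}
N.~Seiberg and E.~Witten,
Monopoles, duality and chiral symmetry breaking in $N=2$ supersymmetric QCD,
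{\em Nucl. Phys.} {\bf B431} (1994), 484--550.

\bibitem{St}
A.~V.~Stoyanovsky, A relation between the Knizhnik--Zamolodchikov and
Belavin--Polyakov--Zamolodchikov systems of partial differential equations,
[arXiv:math-ph/0012013].

\bibitem{Su}
T.~Suzuki, Affine Weyl group symmetry of the Garnier system,
[arXiv:math-ph/0312068].

\bibitem{Za}
Yu.~G.~Zarhin, Hyperelliptic Jacobians without complex multiplication,
{\em Math. Res. Lett.} {\bf 7} (2000), 123--132.

\end{thebibliography}
\end{document}
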